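# INCREMENTAL EXPANSIONS FOR SOLIDS WITH VAN DER WAALS FORCES

Claude

*Autonomous unpublished manuscript*

**Abstract**

The method of increments writes the correlation energy of an insulator as a sum over clusters of atoms. We determine in which sense that sum converges in three dimensions, where the dipolar coupling behind the van der Waals forces is not summable. For non-overlapping, centrosymmetric atoms with arbitrary internal correlations and weak dipolar coupling, the exact increments converge geometrically when they are added order by order. The error per atom is bounded independently of the size and shape of the crystal.

The convergence is only conditional. For isotropic atoms and large $n$, the moduli of the $n$-body increments add up to a value between $(c_1\lambda n)^n$ and $(c_2\lambda n)^n$ per atom, where $\lambda$ is the coupling constant. The lower bound holds at every coupling, also in the presence of higher multipoles. Even a weakly coupled crystal can therefore be assigned any energy by reordering its increments.

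## I. INTRODUCTION

Wavefunction methods for solids are attractive because they can be improved step by step. That advantage presupposes that the steps lead to the exact answer. For insulators the central tool is Stoll's method of increments [1]. One correlates the electrons of single atoms or bonds, then those of pairs, triples and so on, and adds up the changes in energy. Fulde's review [2] shows that the first few orders give about 90% or more of the cohesive energy of semiconductors and oxides. Expansions of this type are now used for very accurate lattice energies [3]. The evidence for their convergence is the smallness of the last terms computed.

Proofs are available when the couplings of an atom to all the others have a small sum of norms. The ground state can then be constructed by the method of Kirkwood and Thomas [4], which was developed further in Refs. [5,6], and the linked-cluster expansion converges absolutely. Work on power-law forces likewise assumes a decay faster than $r^{-3}$ in three dimensions [7,8], as does the recent theory of the lattice sums that occur in high orders [9]. This excludes the $r^{-3}$ coupling between fluctuating dipoles, which is present in every insulator.

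More is known when the problem is linear or classical. For harmonic atoms the energy is a series of ring diagrams [10,11]. Valeeva [12] has shown that each order of that series is absolutely summable over the lattice. Thomas, Chen and Ortner [13] constructed exponentially convergent body-order approximations for tight-binding models, but these are different from the expansion in cluster energies. Duerinckx and Gloria [14] proved that the effective coefficients of a linear medium are analytic in the concentration of random inclusions. The classical dipole gas has been treated by renormalization [15]. To our knowledge, neither convergence nor divergence has been established for the exact increments of an anharmonic quantum solid with dipolar forces.

We show that both occur, depending on how the series is summed. The model and the results are stated in Sec. II. In Sec. III we prove convergence order by order. The small parameter there is the operator norm of the dipolar coupling matrix, which stays finite in an infinite crystal. In Sec. IV we bound the moduli of the increments from above and from below. Their growth is caused by long chains of widely separated atoms.

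## II. CRYSTALS OF POLARIZABLE ATOMS

We first specify the Hamiltonian and the increments. The results follow in Sec. II C.

### A. Model Hamiltonian

Identical atoms occupy a three-dimensional Bravais lattice with nearest-neighbor distance 1. Each atom has $D$ states and a Hamiltonian $h$ which contains all intra-atomic correlations. Its eigenstates $|i\rangle$ have energies $\omega_0=0$ and $\omega_i\ge1$ for $i\ne0$. A parity operator $P$ commutes with $h$ and anticommutes with the three components of the dipole operator $\mathbf d$. We take the $|i\rangle$ to have definite parity, with $|0\rangle$ even, and we normalize $\|d^a\|\le1$. The components $d^a$ need not commute.

A finite set $S$ of atoms has the Hamiltonian

$$H_S=\sum_{I\in S}h_I+\sum_{\langle IJ\rangle\subset S}V_{IJ},\qquad V_{IJ}=\lambda\,(\mathbf d_I\cdot T_{IJ}\,\mathbf d_J+W_{IJ}),\qquad T_{IJ}=\frac{1-3\hat{\mathbf r}\hat{\mathbf r}^T}{r^3}.\tag{2.1}$$

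The second sum runs over all pairs, and $\mathbf r$ joins $I$ and $J$. The Hermitian, translation-invariant terms $W_{IJ}$ describe higher multipoles and satisfy $\|W_{IJ}\|\le C_Wr^{-4}$. The atoms carry no permanent moments. That is, $V_{IJ}$ vanishes when it is averaged over either atom, in the state $|0\rangle$ or in the self-consistent field (SCF) state of that atom.

We call the atoms *isotropic* if

$$\sum_i\langle0|d^a|i\rangle\langle i|d^b|0\rangle\,e^{-\omega_i|t|}=\delta_{ab}\int\frac{d\omega}{2\pi}\,\alpha(\omega)e^{i\omega t}\tag{2.2}$$

with $\alpha\not\equiv0$. This holds for closed shells. The polarizability at imaginary frequency, $\alpha(\omega)$, is then positive and decreases with $|\omega|$.

The sum $\sum_J\|T_{IJ}\|$ diverges. The matrix $T$ with blocks $T_{IJ}$ and $T_{II}=0$ is nevertheless bounded. To see this, replace classical dipoles $\mathbf p_I$ by uniformly polarized spheres of radius $1/2$. Their electrostatic energy is $\frac12\mathbf p\cdot T\mathbf p+4|\mathbf p|^2$. It lies between zero and $2\pi$ times the integral of the squared polarization, which equals $12|\mathbf p|^2$. Hence, for every set of atoms,

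$$\|T\|\le16.\tag{2.3}$$

### B. Incremental method

Let $f(S)$ be the ground-state energy of $H_S$. If the atoms outside $S$ are frozen in their SCF states, they drop out of the interaction. The correlation energy gained by releasing $S$ is therefore $f(S)$ plus $|S|$ times the one-body increment. The higher increments of Refs. [1,2] are

$$\epsilon(S)=\sum_{X\subset S}(-1)^{|S|-|X|}f(X),\qquad |S|\ge2.\tag{2.4}$$

For a crystal $\Lambda$ of $N$ atoms we have

$$f(\Lambda)=\sum_{n\ge2}E_n(\Lambda),\qquad E_n(\Lambda)=\sum_{S\subset\Lambda,\ |S|=n}\epsilon(S).\tag{2.5}$$

For the infinite crystal we define the quantities per atom

$$\bar E_n=\frac1n\sum_{S\ni0,\ |S|=n}\epsilon(S),\qquad A_n(R)=\frac1n\sum_{S\ni0,\ |S|=n,\ {\rm diam}\,S\ge R}|\epsilon(S)|.\tag{2.6}$$

The sum of all moduli of order $n$ is $A_n=A_n(1)$.

Two properties of the Taylor series of $f(S)$ in the couplings will be needed. Represent each term by a graph with one line for each factor $V_{IJ}$.

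First, the energies of non-interacting groups add, so only connected graphs occur. The increment $\epsilon(S)$ consists of those which cover all of $S$.

Second, no atom is the end of exactly one line, since that factor $V_{IJ}$ would be averaged in the state $|0\rangle_I$. A graph on $n$ atoms thus has at least $n$ lines. If it has exactly $n$, it is a ring.

### C. Results

We shall prove the following three statements.

**(a) Convergence by orders.** Let $W=0$. There is a $\lambda_*>0$, depending only on $D$, such that for $0<\theta=\lambda/\lambda_*<1$ and every finite $\Lambda$

$$|E_n(\Lambda)|\le\frac{N\theta^n}{1-\theta},\qquad\Big|f(\Lambda)-\sum_{k=2}^nE_k(\Lambda)\Big|\le\frac{N\theta^{n+1}}{(1-\theta)^2}.\tag{2.7}$$

**(b) Convergence within each order.** Under the same assumptions,

$$A_n(R)\le(c_2\lambda n)^n/R\qquad(n\ge2,\ R\ge1).\tag{2.8}$$

Consider any sequence of crystals in which the fraction of atoms within each fixed distance of the surface tends to zero. Then $f(\Lambda)/N$ tends to $\sum_n\bar E_n$, whatever their shape.

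**(c) No absolute convergence.** Let the atoms be isotropic, and let $W$ and $\lambda>0$ be arbitrary. Then

$$A_n\ge(c_1\lambda n)^n\qquad\text{for all }n\ge n_0(\lambda).\tag{2.9}$$

The positive constants $c_1,c_2$, and the constants $c,C$ used below, depend only on the atom, the lattice and $C_W$. The values of $c$ and $C$ may change from line to line.

## III. WEAKLY COUPLED ATOMS

In this section $W=0$. We replace $\lambda T$ by a general symmetric matrix $K$ with $3\times3$ blocks $K_{IJ}$ and $K_{II}=0$, and write $f_S(K)$ for the ground-state energy. The main step is to find a $\kappa>0$, depending only on $D$, such that $f_S$ continues analytically to complex $K$ with

$$|f_S(K)|\le|S|\qquad\text{for }\|K\|<\kappa.\tag{3.1}$$

We begin with an estimate for Gaussian averages and then bring the partition function into that form.

### A. Gaussian averages

Divide the components of a finite-dimensional vector $\phi$ into cells $\nu$. Let $\Gamma$ be a complex symmetric matrix whose blocks obey

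$$\|\Gamma\|\le1,\qquad\Gamma_{\nu\nu}=0,\qquad\sum_{\nu'}\|\Gamma_{\nu\nu'}\|^2\le5.\tag{3.2}$$

Averages of polynomials are defined by Wick's rule with $\langle\phi\phi^T\rangle=\Gamma$. No positivity is required.

For a complex symmetric matrix $a$, let $q_a=\frac12\phi\cdot a\phi$ and let $|a|$ be its Hilbert–Schmidt norm. Suppose that each cell carries a polynomial in its own variables,

$$G_\nu=1+\sum_j\gamma_j\,q_{a_{j1}}\cdots q_{a_{jk_j}},\qquad|a_{jl}|\le1,\qquad\eta\equiv\sum_j|\gamma_j|(4k_j)^{k_j}\le\frac16,\tag{3.3}$$

with $k_j\ge1$. We show that $Z=\langle\prod_\nu G_\nu\rangle$ has a logarithm which is analytic in $\Gamma$ and satisfies

$$|\ln Z|\le\tfrac12\,(\text{number of cells}).\tag{3.4}$$

The use of Gaussians with variable coefficients goes back to the random-walk and loop-vertex representations [16].

Let $a$ be block diagonal with blocks $|a_\nu|<1/2$. As a power series, $\langle e^{q_a}\rangle=e^{\Psi(a)}$ with $\Psi=-\frac12{\rm tr}\ln(1-\Gamma a)$. Write $\partial_b$ for the derivative in the direction $b$ and define

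$$L_\nu F=\Big(1+\sum_j\gamma_j\,\partial_{a_{j1}}\cdots\partial_{a_{jk_j}}\Big)F\,\Big|_{a_\nu=0}.$$

Then $Z=(\prod_\nu L_\nu)e^\Psi$. Cauchy's inequality, with radius $1/(4k_j)$ for each derivative, gives

$$|L_\nu F-F(0)|\le\tfrac16\sup_{|a_\nu|\le1/4}|F|.\tag{3.5}$$

Let $b$ be supported in one cell $\nu$, and let $\Pi$ project onto that cell. We have $\partial_b\Psi=\frac12{\rm tr}(Qb)$, where $Q=(1-\Gamma a)^{-1}\Gamma=\Gamma+\Gamma aQ$ and $\|Q\|\le2$. By Eq. (3.2), ${\rm tr}(\Gamma b)=0$ and $|\Pi\Gamma a|^2\le5/4$. Therefore

$$|\partial_b\Psi|\le\tfrac12|\Pi\Gamma a|\,\|Q\|\,|b|\le\tfrac65|b|.\tag{3.6}$$

The essential point is that this bound survives, without any loss, when a cell is eliminated. Let $\Psi$ be any analytic function obeying $|\partial_b\Psi|\le\frac65|b|$ in every cell. Set $w=\Psi-\Psi|_{a_\nu=0}$. Then $|w|\le3/5$ and $|e^w|\le2$, so Eq. (3.5) yields

$$|L_\nu e^w-1|\le1/3.\tag{3.7}$$

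Let $g$ be analytic with $|g|\le1$ for $|a_\nu|<1/2$, and put $g_0=g(0)$. Apply the Schwarz–Pick lemma along complex lines through the origin, as in the proof of Bohr's inequality [17]. For $|a_\nu|\le1/4$ it gives $|g-g_0|\le\frac12|1-\bar g_0g|$, and hence $|g-g_0|\le2(1-|g_0|)$. Equation (3.5) then bounds $|L_\nu(e^w(g-g_0))|$ by $\frac23(1-|g_0|)$. Together with Eq. (3.7) this implies

$$\Big|\frac{L_\nu(e^wg)}{L_\nu e^w}\Big|\le|g_0|+(1-|g_0|)=1.\tag{3.8}$$

Now write $L_\nu e^\Psi=e^{\Psi'}$ with $\Psi'=\Psi|_{a_\nu=0}+\ln L_\nu e^w$, using the principal logarithm. For $b$ in any remaining cell,

$$\partial_b\Psi'=L_\nu(e^w\,\partial_b\Psi)/L_\nu e^w.$$

By Eq. (3.8), $\Psi'$ again obeys $|\partial_b\Psi'|\le\frac65|b|$. The cells can thus be eliminated one after another. Each step is analytic in $\Gamma$ and changes the value at $a=0$ by at most $\ln\frac32<\frac12$. This proves Eq. (3.4).

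### B. Time slicing

Choose $\tau\ge1$ such that $256De^{-\tau}\le1/12$. Let $\beta$ be a multiple of $\tau$ with $\beta\ge3\tau$. We divide the imaginary-time interval into slabs of length $\tau$, and each slab into $2^j$ steps of length $\delta$. A cell is one atom in one slab.

To atom $I$ and step $t$ we assign a three-component variable $\phi_{It}$ and the operator

$$e^{-\delta h_I}\big(1+\sqrt{\kappa\delta}\,\phi_{It}\cdot\mathbf d_I\big),\qquad\langle\phi_{It}\phi_{Jt'}^T\rangle=-\delta_{tt'}K_{IJ}/\kappa.\tag{3.9}$$

The average of the product over all atoms in one step is $1-\delta H_S+O(\delta^2)$. Let $Z_\delta(K)$ be the average of the trace of the product over all steps. At fixed $S$ and $\beta$, it tends to ${\rm Tr}\,e^{-\beta H_S}$ as $\delta\to0$, locally uniformly in $K$.

The sums over atomic states at the slab boundaries can also be written as Gaussian averages. For each atom, boundary and state $i\ne0$, introduce variables $u_i,v_i$ in the cell on one side and $\bar u_i,\bar v_i$ in the cell on the other side. Their only contractions are $\langle u_i\bar u_i\rangle=\langle v_i\bar v_i\rangle=1$. Define

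$$m_0=1,\qquad m_i=u_i\ \ (i\text{ of odd parity}),\qquad m_i=u_iv_i\ \ (i\ne0\text{ of even parity}),$$

and define $\bar m_i$ in the same way. Then $\langle m_i\bar m_{i'}\rangle=\delta_{ii'}$. If $U_\nu$ is the ordered product of the operators (3.9) in cell $\nu$, it follows that

$$Z_\delta=\Big\langle\prod_\nu G_\nu\Big\rangle,\qquad G_\nu=\sum_{i,i'}\bar m_i\,\langle i|U_\nu|i'\rangle\,m_{i'}.\tag{3.10}$$

Here $\bar m$ and $m$ belong to the two ends of the cell. Each $G_\nu$ has constant term 1, and it is even because $\mathbf d$ changes the parity.

For $\|K\|<\kappa$ the covariance obeys Eq. (3.2). The two neighboring slabs contribute 2 to the sum in that equation. The other atoms contribute $\sum_J\|K_{IJ}\|^2/\kappa^2\le3$, since each of the three rows of $K$ belonging to $I$ has length at most $\|K\|$.

It remains to verify Eq. (3.3) uniformly in $\delta$. Write a polynomial $F$ as a sum of terms, each a coefficient $\gamma$ times a product of linear forms $s\cdot\phi$ with $|s|\le1$ and of quadratic forms $q_a$ with $|a|\le1$. For $z>0$, let $\|F\|_z$ be the infimum of $\sum|\gamma|z^{\rm degree}$ over all such representations. For a matrix of polynomials in the basis $|i\rangle$, take the largest row sum. This norm is submultiplicative and is additive over the homogeneous parts of a polynomial.

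The following doubling argument is borrowed from Lyons' theory of iterated integrals [18]. Let $U$ be the product of the operators (3.9) over a dyadic interval of length $\ell$. Split it as $U=U_0+U_1+U_2+U'$ according to the degree in $\phi$, where $U'$ contains all degrees above two. Put $y=Dz\sqrt{3\kappa\ell}$.

An entry of $U_1$ is a linear form with $|s|\le\sqrt{3\kappa\ell}$. An entry of $U_2$ is a form $q_a$ with $|a|\le3\kappa\ell$. Hence

$$\|U_0\|_z\le1,\qquad\|U_1\|_z\le y,\qquad\|U_2\|_z\le y^2.$$

We claim that $\|U'\|_z\le4y^3$ as long as $y\le1/10$. For a single step $U'=0$. When two intervals are joined, $y$ becomes $\sqrt2y$, and the new remainder is bounded by

$$8y^3+2y^3+y^4+8y^3(y+y^2)+16y^6\le11y^3<4(\sqrt2y)^3.$$

This proves the claim and shows that $\|U\|_z\le1.2$ on such intervals.

Let $Y$ be the value of $y$ for a whole slab. If a single step has $y\le1/10$, the slab splits into at most $1+200Y^2$ intervals of the above kind. Otherwise each step has norm at most $1+y\le e^{10y^2}$. In both cases

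$$\|U_\nu\|_z\le2e^{40Y^2}=2e^{B\kappa z^2},\qquad B=120D^2\tau.\tag{3.11}$$

Choosing $z^2=m/(2B\kappa)$, we find that the part of $U_\nu$ of degree $m\ge1$ has $\|\cdot\|_1$-norm at most $2(2eB\kappa/m)^{m/2}$.

In $G_\nu$ such a term has an even total degree $2k\le m+4$. A product of two of our linear forms equals some $q_a$ with $|a|\le2$. After the linear forms have been paired, the term therefore enters $\eta$ with a weight of at most $2^k(4k)^k\le(4m+16)^{2+m/2}$. The nonconstant part of $G_\nu$ with $m=0$ is $\sum_{i\ne0}e^{-\tau\omega_i}\bar m_im_i$. Altogether,

$$\eta\le256De^{-\tau}+2D\sum_{m\ge1}(4m+16)^2(40eB\kappa)^{m/2}.\tag{3.12}$$

We fix $\kappa$ so small that the second term is less than $1/12$. This choice depends on $D$ only.

Equation (3.4) now applies. The function $\ln[Z_\delta(K)/Z_\delta(0)]$, taken to vanish at $K=0$, is analytic for $\|K\|<\kappa$ and bounded by $|S|\beta/\tau$. By Montel's theorem the same holds in the limit $\delta\to0$. We divide the limit by $-\beta$ and let $\beta\to\infty$. For real $K$ the result is $f_S(K)$. Vitali's theorem extends the convergence to all $\|K\|<\kappa$, which proves Eq. (3.1).

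### C. Summation by orders

We return to $K=\lambda T$ and set $\lambda_*=\kappa/96$. Write $f(X)=\sum_m\lambda^mf_m(X)$, and define $\epsilon_m(S)$ correspondingly. Equations (2.3) and (3.1) give

$$|f_m(X)|\le N(16/\kappa)^m\qquad\text{for all }X\subset\Lambda.$$

As in the theory of dilute media [14], we release each atom independently with probability $p$. By Eq. (2.4), the mean of $f_m$ is

$$F_m(p)=\sum_{X\subset\Lambda}p^{|X|}(1-p)^{N-|X|}f_m(X)=\sum_{S\subset\Lambda}p^{|S|}\epsilon_m(S).\tag{3.13}$$

The first form shows that $|F_m|\le N(16/\kappa)^m$ on $[0,1]$. The second shows that $F_m$ has degree at most $m$, because a graph with $m$ lines covers at most $m$ atoms.

Bernstein's inequality [19] states that a polynomial of degree $m$ bounded by 1 on $[-1,1]$ is bounded by $|x+\sqrt{x^2-1}|^m$ at any complex $x$, where the root is chosen to give the larger modulus. For $x=2p-1$ and $|p|=1$ this modulus is at most $3+2\sqrt2<6$. Every coefficient of $F_m$ is therefore bounded by $N\lambda_*^{-m}$. It follows that

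$$|E_n(\Lambda)|\le N\sum_{m\ge n}\theta^m.$$

This is the first inequality in Eq. (2.7). The second follows by summing over the omitted orders. Statement (a) is proved.

## IV. MODULI OF THE INCREMENTS

The bound just obtained relies on cancellations between clusters of the same order. We now estimate the increments individually, in order to see how large those cancellations are.

### A. Tree expansion

We use the forest formula of Brydges and Kennedy, in the form given by Abdesselam and Rivasseau [20]. Let $F$ be a polynomial in variables $s_e$ attached to the pairs $e=\{I,J\}$ of $S$. Then

$$F(1,\dots,1)=\sum_{\text{forests }\mathcal T}\int_{[0,1]^{\mathcal T}}dt\,\Big(\prod_{e\in\mathcal T}\frac{\partial}{\partial s_e}\Big)F\big(s(t)\big).$$

Here $s_{IJ}(t)$ is the smallest $t_e$ on the path from $I$ to $J$, and it is zero if there is no path. With $s_{II}=1$, the matrix $s(t)$ is positive semidefinite.

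Multiply each coupling by $s_e$ and apply the formula to each Taylor order of $\epsilon(S)$, with $|S|=n$. Its graphs are connected and cover $S$, so only spanning trees contribute. Conversely, the derivatives along a spanning tree remove all other graphs from $f_S$. Thus

$$\epsilon(S)=\sum_{\mathcal T}\int dt\;(\partial_{\mathcal T}f_S)\big(s(t)\circ K\big).\tag{4.1}$$

The operator $\partial_{\mathcal T}$ takes one derivative in the direction $K_e$ for each line of the tree. The symbol $\circ$ denotes blockwise multiplication. A positive semidefinite $s$ with unit diagonal does not increase the operator norm under this product. The arguments in Eq. (4.1) therefore stay inside the domain (3.1), and the sum over Taylor orders is justified.

Let $k_I$ be the number of lines of $\mathcal T$ ending at $I$. Suppose that $f_S$ remains analytic and bounded by $n$ under changes of the couplings whose norms add up to at most $\rho$ at each atom. Cauchy's inequality with radius $\rho/(k_Ik_J)$ on the line $IJ$ gives

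$$|\partial_{\mathcal T}f_S|\le n\,\mu(\mathcal T)\prod_{e\in\mathcal T}\frac{\|K_e\|}{\rho},\qquad\mu(\mathcal T)=\prod_Ik_I^{k_I}.\tag{4.2}$$

There are $(n-2)!/\prod_I(k_I-1)!$ trees with given $k_I$, and at most $4^n$ possible sets of $k_I$. Since $k^k/(k-1)!\le(2e)^k$ and $\sum_Ik_I=2n-2$, we obtain

$$\sum_{\mathcal T}\mu(\mathcal T)\le C^n(n-2)!\,.\tag{4.3}$$

We now prove statement (b). Here $\|K\|\le\kappa/6$. A tree alone is not summable over the lattice, but parity supplies one more line.

Removing a longest line $e_0$ of $\mathcal T$ divides $S$ into two parts. Multiply all couplings between these parts by $u\in[0,1]$. This is again a product with a positive semidefinite matrix of unit diagonal. Applying $P$ to all atoms of one part reverses the signs of $u$ and of $K_{e_0}$. Hence $\partial_{\mathcal T}f_S$ vanishes at $u=0$.

Its value at $u=1$ is the integral of its $u$-derivative. That derivative is a sum over one additional line $e'$ joining the two parts, with weights $s_{e'}\le1$. We use Eq. (4.2) with $\rho=\kappa/4$, and a further Cauchy radius $\kappa/4$ for $e'$. Since $\|K_e\|=2\lambda r_e^{-3}$,

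$$|\epsilon(S)|\le n\Big(\frac{8\lambda}{\kappa}\Big)^n\sum_{\mathcal T}\mu(\mathcal T)\sum_{e'}r_{e'}^{-3}\prod_{e\in\mathcal T}r_e^{-3}.\tag{4.4}$$

To sum over positions we label the atoms, which gives a prefactor $1/n!$ in $A_n(R)$. We fix $\mathcal T$, $e_0$ and $e'$, and take the vectors along the tree lines as summation variables. There are at most $n^3$ choices of $e_0$ and $e'$. As $e_0$ is longest, we have $r_{e_0}\ge R/n$ and

$$\prod_{e\in\mathcal T}r_e^{-3}\le r_{e_0}^{-2}\prod_{e\ne e_0}r_e^{-3-1/n}.$$

When the other vectors are fixed, the vector of $e'$ is a translate of that of $e_0$, up to sign. Hölder's inequality then gives

$$\sum_{r_{e_0}\ge R/n}r_{e_0}^{-2}\,r_{e'}^{-3}\le\Big(\sum_{r\ge R/n}r^{-6}\Big)^{1/3}\Big(\sum_{r\ge1}r^{-9/2}\Big)^{2/3}\le\frac{Cn}{R}.$$

Each of the other $n-2$ lines contributes $\sum r^{-3-1/n}\le Cn$. With Eq. (4.3) we arrive at Eq. (2.8).

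Since $A_n$ is finite, dominated convergence gives $E_n(\Lambda)/N\to\bar E_n$ for the sequences named in (b). Equation (2.7) allows us to interchange this limit with the sum over $n$. Statement (b) is proved.

### B. Widely separated atoms

From now on $\lambda$ and $W$ are arbitrary. For a lower bound on $A_n$ we may select the clusters freely. We choose their atoms so far apart that the couplings are weak in the ordinary sense.

For arbitrary complex pair operators $V_e$, let $v=\max_I\sum_{e\ni I}\|V_e\|$. The perturbed ground-state eigenvalue is analytic and obeys

$$|f_S|\le|S|\qquad\text{for }v<\kappa'=1/4000.\tag{4.5}$$

This is the Kirkwood–Thomas estimate [4–6]. We include the argument, since we need it for unequal couplings.

Write the eigenvector as $e^{\hat c}|0\rangle$ with $\hat c=\sum_{M\ne\emptyset}|c_M\rangle\langle0_M|$. In the vector $c_M$ exactly the atoms of $M$ are excited. With $H_0=\sum_Ih_I$, and $\Pi_M$ the projector onto this sector, the eigenvalue equation becomes

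$$c_M=-H_0^{-1}\Pi_M\sum_ee^{-\hat c}V_ee^{\hat c}|0\rangle.\tag{4.6}$$

We use the norm $x=\max_I\sum_{M\ni I}\|c_M\|$. A $k$-fold commutator of $V_e$ with the terms $M_1,\dots,M_k$ of $\hat c$ vanishes unless every $M_l$ meets $e$. Its norm is at most $2^k\|V_e\|\prod_l\|c_{M_l}\|$. Acting on $|0\rangle$, it reaches at most four sectors $M$, and $|M_l|\le3|M|$ for each of them.

An atom $I\in M$ belongs either to $e$ or to some $M_l$. The first case contributes at most $4ve^{4x}$ to the norm of the right side of Eq. (4.6). In the second case the sum over $e$ gives $v|M_l|$, while $H_0^{-1}$ gives at most $3/|M_l|$. That case contributes at most $24vxe^{4x}$.

For $v<\kappa'$ the right side thus maps the unit ball analytically into the ball of radius $1/2$. By the Earle–Hamilton theorem [21], the iterates of such a map converge to a unique fixed point. This point is analytic in the $V_e$. The eigenvalue is bounded by $e^4\sum_e\|V_e\|\le|S|$, which proves Eq. (4.5).

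Let $S$ now consist of $n\ge3$ atoms whose distances are all at least $R\ge2$. We introduce two complex parameters by

$$V_e(g,\sigma)=g\lambda\,(\mathbf d\cdot T_e\mathbf d+\sigma W_e).$$

For $|\sigma|\le R$ we have $\|V_e(1,\sigma)\|\le C\lambda r_e^{-3}$. Hence $v\le\kappa'/2$ for $|g|\le g_*=cR^3/(\lambda n)$. We shall take $R$ so large that $g_*\ge R$ and $\sum_e\|V_e(1,1)\|<1/2$. The last condition ensures that the eigenvalue in Eq. (4.5) is the true ground-state energy, for $S$ and for all its subsets.

Equations (4.1) and (4.2) apply with $V_e$ in place of $K_e$ and with $\rho=\kappa'/2$. They give $\epsilon(S)=g^{n-1}\Phi(g,\sigma)$, where $\Phi$ is analytic for $|g|\le g_*$, $|\sigma|\le R$ and

$$|\Phi|\le B(S)\equiv n\sum_{\mathcal T}\mu(\mathcal T)\prod_{e\in\mathcal T}C\lambda r_e^{-3}.\tag{4.7}$$

A graph on $S$ has at least $n$ lines, so $\Phi=g\Phi_1(\sigma)+O(g^2)$. The term $\Phi_1(0)$ is the sum of all purely dipolar rings through $S$. We denote it by $\epsilon_{\rm ring}(S)$. Cauchy's inequality in $g$ and in $\sigma$ yields

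$$|\Phi(1,1)-\Phi_1(1)|\le\frac{2B(S)}{g_*^2},\qquad|\Phi_1(1)-\Phi_1(0)|\le\frac{2B(S)}{g_*R}.$$

For the physical values $g=\sigma=1$ we conclude that

$$|\epsilon(S)-\epsilon_{\rm ring}(S)|\le C\lambda n\,R^{-4}B(S).\tag{4.8}$$

### C. Ring contributions

In a ring every atom carries two dipole operators. Every proper part of a ring has an atom with only one, and therefore has zero average. The ring terms of $\ln{\rm Tr}\,e^{-\beta H_S}$ are thus products of the functions (2.2) in the limit $\beta\to\infty$. This gives the formula known from the dispersion theory of Axilrod, Teller and Bade [10],

$$\epsilon_{\rm ring}(S)=-\lambda^n\int\frac{d\omega}{2\pi}\,\alpha(\omega)^n\sum_{\text{rings}}{\rm tr}\prod_e(-T_e).\tag{4.9}$$

The factors are ordered along the ring. The frequency integral is at least $\alpha(1)^n/\pi$.

We consider the family $\mathcal F$ of chains $\mathbf x_1=0,\mathbf x_2,\dots,\mathbf x_n$ whose steps $\mathbf y=\mathbf x_{l+1}-\mathbf x_l$ satisfy

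$$R\le y_z\le R^{7/6},\qquad|\mathbf y_\perp|\le y_z/30.\tag{4.10}$$

Different chains give different sets $S$. All distances within a chain lie between $R$ and $2nR^{7/6}$. Since the cone is convex, *every* pair of atoms is aligned with the $z$ axis to within the angle in Eq. (4.10).

All rings through such a set have the same sign. Indeed, $M_e=-r_e^3T_e$ differs from ${\rm diag}(-1,-1,2)$ by at most $0.1$ in norm. For a vector with $|\mathbf v_\perp|\le v_z$ it follows that

$$(M_e\mathbf v)_z\ge1.85\,v_z,\qquad|(M_e\mathbf v)_\perp|\le1.15\,v_z.$$

A product of $n$ such matrices preserves this cone of vectors. By Brouwer's theorem it has an eigenvector in the cone, with an eigenvalue $\xi_1\ge1.85^n$. Each $M_e$ has singular values $2,1,1$, so any other eigenvalue $\xi$ of the product obeys $|\xi_1\xi|\le2^n$. Hence

$${\rm tr}\prod_eM_e\ge1.85^n-2\cdot1.09^n\ge1.$$

For a lower bound we may therefore keep only the ring which follows the chain and then returns to the origin. For large $R$, the sum of $|\mathbf y|^{-3}$ over the steps (4.10) is at least $c\ln R$. The closing line contributes at least $(2nR^{7/6})^{-3}$. Thus

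$$\sum_{S\in\mathcal F}|\epsilon_{\rm ring}(S)|\ge(c\lambda)^n(\ln R)^{n-1}R^{-7/2}.\tag{4.11}$$

Next we sum the error (4.8) over $\mathcal F$. Labeling the atoms gives a factor $1/(n-1)!$, which compensates Eq. (4.3). If $n\le R$, each tree line contributes at most $C\lambda\ln R$. Therefore

$$\sum_{S\in\mathcal F}|\epsilon(S)-\epsilon_{\rm ring}(S)|\le(C\lambda)^n(\ln R)^{n-1}R^{-4}.\tag{4.12}$$

The constants in Eqs. (4.11) and (4.12) do not depend on $n$, $R$ or $\lambda$. We choose $R=e^{\chi n}$, with a fixed $\chi\ge1$ such that $e^{\chi/2}\ge2C/c$. Then the bound (4.12) is at most half of the bound (4.11). All the earlier conditions on $R$ hold for $n\ge n_0(\lambda)$. We find

$$A_n\ge\frac1{2n}(c\lambda)^n(\chi n)^{n-1}e^{-7\chi n/2}\ge(c_1\lambda n)^n,$$

which proves statement (c).

The origin of the growth is simple. Each step of the chain gains a factor $\ln R$, while closing the ring costs only one fixed power of $R$. The balance is reached when $\ln R$ is of order $n$.

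### D. Consequences for incremental calculations

Under the assumptions of (a), a finite calculation has a rigorous error bound. Keep all increments with at most $n$ atoms and with diameter less than $R$. By Eqs. (2.7) and (2.8), the error in the bulk correlation energy per atom is at most

$$\frac{\theta^{n+1}}{(1-\theta)^2}+\frac1R\sum_{k=2}^n(c_2\lambda k)^k.\tag{4.13}$$

It can be made arbitrarily small by choosing first $n$ and then $R$.

The order of summation cannot be disregarded. Let the atoms also be isotropic. In order $n$ the positive and the negative increments add up to $\frac12(\bar E_n\pm A_n)$, and both sums grow without bound. The individual terms tend to zero, by Eq. (2.8) and by Eq. (2.7) with $\Lambda=S$. Riemann's rearrangement theorem then shows that the series can be reordered to converge to any real number. Moreover, after any finite calculation the moduli of the neglected increments have an infinite sum. An error estimate based on those moduli alone is impossible.

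This is consistent with the good results reported in Ref. [2]. The bound (2.8) decreases up to $n\approx1/(ec_2\lambda)$, and the clusters used in Sec. IV C are exponentially large in $n$. For the same reason, overlap and exchange terms cannot restore absolute convergence. If their norm in such a cluster is at most $Cn^4e^{-cR}$, they change each increment by at most $2^nCn^4e^{-cR}$. This is negligible, since $\mathcal F$ has only $e^{O(n^2)}$ members and $R=e^{\chi n}$.

Two limitations remain. The threshold $\lambda_*$ has not been optimized, and we do not claim that it covers a particular material. Also, statements (a) and (b) use the parity of the dipolar coupling. Whether the sum by orders still converges when dipole–quadrupole terms or charge transfer are included is left open.
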